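\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\rightsquigarrow}
\newcommand{\as}{\mathbin{\#}}
\newcommand{\ii}{^{(\infty)}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\intr}{int}

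\begin{document}

\title[Closures of joint similarity orbits]{Closures of joint similarity orbits of commuting operators and the Taylor spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the index-free case of the Similarity Orbit Theorem to commuting $n$-tuples of Hilbert space operators. If $T$ is any commuting tuple, and $N$ is a normal tuple of infinite multiplicity whose spectrum is a neighbourhood of the Taylor spectrum of $T$, then the joint similarity orbits of $T\oplus N$ and of $N$ have the same norm-closure. We show that the closed orbit of every commuting tuple contains a normal tuple, and we find all such normal tuples when the essential spectrum is sufficiently thick. Finally, we decide when $T\oplus N$ is a limit of commuting diagonalisable operators, of commuting nilpotents, or of commuting commutators of idempotents with one idempotent in common.
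\end{abstract}

\keywords{similarity orbits, closures, commuting tuples, Taylor spectrum, nilpotents, idempotents}
\subjclass[2020]{Primary: 47A58, 47A13. Secondary: 47B47}

\maketitle

%=====================================================
\section{Introduction}
%=====================================================

\subsection{}
All Hilbert spaces in this paper are complex and separable. A class of operators defined by an algebraic condition is often hard to describe, while its norm-closure can be read off from the spectrum. The classical examples are the nilpotent operators~\cite{AFV} and the algebraic operators~\cite{Vo1}. More recently, Marcoux, Radjavi and Zhang found the matrices and the compact operators which are limits of commutators or of differences of idempotents~\cite{MRZ1}, and then the biquasitriangular limits of such commutators~\cite{MRZ2}.

All of these closures are unions of closures of similarity orbits. The general reason why they have spectral descriptions is the Similarity Orbit Theorem~\cite[Chapter~9]{AFHV}. Our aim is to obtain a theorem of this kind for several commuting operators.

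\subsection{Notation}
A \textbf{tuple} is an $n$-tuple $T=(T_1,\dots,T_n)$ of \emph{commuting} bounded operators. An $n$-tuple which need not commute is called a \textbf{list}. We put $\|T\|=\max_i\|T_i\|$, and we give $\C^n$ the maximum norm. Simultaneous similarity and unitary equivalence are denoted by $\sim$ and $\simeq$. We set
\[
d_u(A,B):=\inf\{\|U^*AU-B\| : U \text{ unitary}\},
\]
and $A\simeq_a B$ means that $d_u(A,B)=0$. We write
\[
A\dg B \quad\text{if $B$ is a norm-limit of tuples similar to $A$,}
\]
and $A\as B$ if both $A\dg B$ and $B\dg A$. The relation $\dg$ is transitive. It passes to finite direct sums and to the infinite ampliations $A\ii$.

The Taylor spectrum of $T$ is $\sigma(T)$. The left essential spectrum $\sigma_{\ell e}(T)$ is the set of $\lambda\in\C^n$ for which some orthonormal sequence $(x_k)$ satisfies $(T_i-\lambda_i)x_k\to0$ for all $i$. For a compact set $K\subseteq\C^n$, let $\cO(K)$ be the algebra of germs of holomorphic functions on $K$. Let $N_K$ be a diagonal tuple whose joint eigenvalues form a dense subset of $K$, each repeated infinitely often.

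The following is the part of the one-variable theory that we shall extend; see \cite{He}, \cite{BH} and \cite[Chapter~9]{AFHV}.

\begin{thm}\label{thm:one}
\emph{\textbf{[Herrero; Barr\'{\i}a and Herrero; Apostol, Herrero and Voiculescu.]}}
Let $A$ be a single operator whose spectrum and essential spectrum have no isolated points. Let $T$ be an operator with spectrum in a compact set $K\subseteq \C$. Then $A\dg T\oplus N_K$ if and only if $\sigma(A)\subseteq K$ and every component of $K$ meets $\sigma(A)$.
\end{thm}

\subsection{}
Closures of joint similarity orbits were first studied systematically by Curto and Herrero~\cite{CH}. They constructed a Rota model for the Taylor spectrum, applied it to tuples with totally disconnected spectrum, and considered limits of nilpotent and of normal tuples. We know of no analogue of Theorem~\ref{thm:one} for $n\ge2$.

There are two difficulties. First, the one-variable proofs perturb operator matrices freely, and this destroys commutativity. Indeed, for $n\geq 3$ there are tuples of matrices which are not limits of simultaneously diagonalisable ones~\cite{Gu}. Second, those proofs use resolvents and analytic function spaces on a neighbourhood of the spectrum. A Taylor spectrum need not have small pseudoconvex neighbourhoods, and it can be smaller than the spectrum relative to the commutant~\cite{Ta1}.

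For $n\ge2$, the absence of isolated points is not the right hypothesis, since an analytic relation $f(A)=0$ persists in the closed orbit. We use the following substitute.

\begin{defn}
A compact set $\Lambda\subseteq\C^n$ is \textbf{thick} at $\lambda\in\Lambda$ if no non-zero holomorphic germ at $\lambda$ vanishes on $\Lambda$ near $\lambda$. A tuple $A$ is \textbf{thick} if every non-empty clopen subset of $\sigma(A)$ contains a point at which $\sigma_{\ell e}(A)$ is thick.
\end{defn}

The operators $A$ of Theorem~\ref{thm:one} are thick. So are the coordinate tuples on the Hardy and Bergman spaces of the ball and the polydisc. So is $N_K$ when $K$ is the unit sphere of $\C^n$, or the closure of a bounded open set. Our main result makes no convexity assumption on the spectra.

\begin{thm}\label{thm:main}
Let $A$ be a thick tuple, and let $T$ be any tuple with spectrum in a compact set $K\subseteq\C^n$. Then $A\dg T\oplus N_K$ if and only if $\sigma(A)\subseteq K$ and every component of $K$ meets $\sigma(A)$.
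\end{thm}

\subsection{}
The core of the proof is Theorem~\ref{thm:absorb}, which states that
\[
T\oplus N_L\as N_L \qquad\text{whenever}\qquad \sigma(T)\subseteq\intr L .
\]
When $K$ is polynomially convex, we obtain a criterion which needs no hypothesis on $A$ (Theorem~\ref{thm:convex}). We deduce that the closed orbit of every tuple contains a normal tuple (Theorem~\ref{thm:normal}). Section~\ref{sec:appl} applies these results to limits of diagonalisable tuples, of nilpotents and of commutators of idempotents.

The limits $T\oplus N_K$ which we treat have no Fredholm spectrum, and we do not describe the remaining members of a closed orbit. Example~\ref{eg:hartogs} shows that for $n\ge2$ these cannot be described by indices and nullities.

%=====================================================
\section{Elementary and general results}
%=====================================================

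\subsection{}
A tuple makes its space into a module over $\C[z_1,\dots,z_n]$, and we use the words ``module'' and ``tuple'' interchangeably. Module maps are bounded, and submodules are closed. The zero module is allowed and has empty spectrum. We shall use the following standard facts.
\begin{enumerate}
\item[(T1)] The Taylor spectrum is compact, invariant under similarity and upper semicontinuous. It satisfies $\sigma(q(T))=q(\sigma(T))$ for polynomial maps $q:\C^n\to\C^m$, and $\sigma(A\oplus B)=\sigma(A)\cup\sigma(B)$. In a short exact sequence of modules, each of the three spectra lies in the union of the other two. See \cite{Ta1,Ta2,Cu}.
\item[(T2)] The functional calculus $f\mapsto f(T)$ on $\cO(\sigma(T))$ respects similarity and direct sums, is the usual one for normal tuples, and satisfies $\sigma(f(T))=f(\sigma(T))$. For each open $\Omega\supseteq\sigma(T)$ there is a $C$ with $\|f(T)\|\le C\sup_\Omega|f|$. For fixed $f$, the operator $f(T)$ depends norm-continuously on $T$. See \cite{Ta2} and the integral formula in \cite{Va}.
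\item[(V)] Let $\pi$ be the Calkin map and $\rho$ a unital representation of $C^*(1,\pi(A))$. Then $A\simeq_a A\oplus\rho(\pi(A))$~\cite{Vo2}.
\item[(N)] A normal tuple whose spectrum and essential spectrum both equal $K$ is $\simeq_a N_K$ \cite[Section~II.4]{Da}. Hence $G\oplus N_K\simeq_aN_K$ for each normal tuple $G$ with $\sigma(G)\subseteq K$. Also, $d_u(N_K,N_L)$ is at most the Hausdorff distance between $K$ and $L$.
\end{enumerate}

\begin{lem}\label{lem:nec}
Suppose that tuples $A_k$ converge to $B$. For all large $k$, a given neighbourhood of $\sigma(B)$ contains $\sigma(A_k)$, and a given neighbourhood of a component of $\sigma(B)$ meets $\sigma(A_k)$.

In particular, if $A\dg B$, then $\sigma(A)\subseteq\sigma(B)$ and each component of $\sigma(B)$ meets $\sigma(A)$. In this case $f(B)$ is compact whenever $f\in\cO(\sigma(B))$ and $f(A)$ is compact.
\end{lem}

\begin{proof}
A neighbourhood of a component contains a non-empty clopen subset of $\sigma(B)$. Let $f$ be $1$ near that subset and $0$ near the rest of $\sigma(B)$. Then $f(A_k)\to f(B)\ne0$, so $\sigma(A_k)$ eventually meets the neighbourhood. The other assertions are immediate from (T1) and (T2).
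\end{proof}

\begin{lem}\label{lem:ext}
If $0\to X\to Y\to Z\to0$ is an exact sequence of modules, then $Y\dg X\oplus Z$.
\end{lem}

\begin{proof}
We have $Y\sim\left[\begin{smallmatrix}X&R\\0&Z\end{smallmatrix}\right]\sim\left[\begin{smallmatrix}X&tR\\0&Z\end{smallmatrix}\right]$ for some $R$ and all $t>0$.
\end{proof}

\begin{lem}\label{lem:swindle}
Let $G$ be a normal tuple with $\sigma(G)\subseteq K$, and let $Y,Y'$ be lists with $\|G-Y\oplus Y'\|\le\eta$. Then $d_u(Y\oplus N_K,N_K)\le2\eta$.
\end{lem}

\begin{proof}
Since $Y\oplus(Y\oplus Y')\ii\simeq(Y\oplus Y')\ii$, we have $d_u(Y\oplus G\ii,G\ii)\le2\eta$. Now add $N_K$ and use (N).
\end{proof}

%=====================================================
\section{Polynomially convex spectra}
%=====================================================

\subsection{}
In this section we first show that every tuple is similar to an almost normal one. We then use this to dispose of the unwanted summands produced by a Rota model.

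The differential equation in the next lemma is the gradient flow of the norm on a similarity orbit. Such flows are well known; see \cite{Iz,NS} and their references. The estimate is an operator form of Bernstein's gradient estimate for the heat equation.

\begin{lem}\label{lem:flow}
Let $a$ belong to a unital $C^*$-algebra $\mathfrak A$. The equation
\[
g'=mg,\quad g(0)=1,\qquad\text{where } b=gag^{-1} \text{ and } m=[b^*,b],
\]
has a solution in the invertible group of $C^*(1,a)$ for all $t\ge0$. It satisfies
\begin{enumerate}
\item[(a)] $\|g(t)xg(t)^{-1}\|\le\|x\|$ for each $x\in\mathfrak A$ commuting with $a$;
\item[(b)] $\|g(t)^{\pm1}\|\le e^{t\|a\|^2}$; and
\item[(c)] $2t\,\|m(t)\|^2\le\|a\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
On the maximal interval of existence, put $h=b^*b+bb^*$ and
\[
\cL_tx:=-[b,[b^*,x]]-[b^*,[b,x]]=2bxb^*+2b^*xb-hx-xh .
\]
Each $e^{s\cL_t}$ with $s\ge0$ is unital and completely positive, by the Lie product formula. Hence so are the propagators $\Phi_{t,s}$, $s\le t$, of the linear equation $x'=\cL_tx$.

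If $x$ commutes with $a$, then $x(t)=gxg^{-1}$ commutes with $b$, and the Jacobi identity gives $x'=[m,x]=\cL_tx$. This proves (a). In particular $\|b\|\le\|a\|$ and $\|m\|\le\|a\|^2$, which gives (b) and global existence.

From $b'=[m,b]$ one computes
\[
m'=\cL_tm,\qquad (b^*b)'=\cL_t(b^*b)-2m^2 .
\]
The first identity and Kadison's inequality give $m(t)^2\le\Phi_{t,s}(m(s)^2)$. The second then gives
\[
0\le b(t)^*b(t)=\Phi_{t,0}(a^*a)-2\int_0^t\Phi_{t,s}(m(s)^2)\,ds\le\|a\|^2-2t\,m(t)^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:almost}
Let $a_1,\dots,a_n$ be commuting elements of a unital $C^*$-algebra $\mathfrak A$. There are invertible $g_k\in\mathfrak A$ such that the self-commutator of $g_ka_ig_k^{-1}$ tends to $0$ for each $i$, and $\|g_kxg_k^{-1}\|\le\|x\|$ for every $x$ commuting with all the $a_i$.
\end{prop}

\begin{proof}
Suppose that $(g_k)$ satisfies the norm inequality and works for the indices $i<j$. Let $b_i$ be the image of $(g_ka_ig_k^{-1})_k$ in $\ell^\infty(\mathfrak A)/c_0(\mathfrak A)$. Fix $t>0$, and let $h_k$ be the solution at time $t$ given by Lemma~\ref{lem:flow} for $g_ka_jg_k^{-1}$.

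By uniqueness of solutions, the image of $(h_k)$ is the solution for $b_j$, so it lies in $C^*(1,b_j)$. By Fuglede's theorem it commutes with the normal elements $b_i$, $i<j$. Thus $(h_kg_k)$ still works for $i<j$ and satisfies the norm inequality. Its $j$-th self-commutators have norm at most $\|a_j\|/\sqrt{2t}$. Let $t\to\infty$ and take a diagonal sequence.
\end{proof}

In the next lemma, $\omega$ is a free ultrafilter on $\mathbb N$ and $r(\cdot)$ is the spectral radius.

\begin{lem}\label{lem:remainder}
Let $K$ be compact and polynomially convex, and let $A,T$ be tuples. Suppose that $A_k\sim A$ and $\|A_k-T\oplus Y_k\|\to0$, where $(Y_k)$ is a bounded sequence of lists on spaces $\cH_k$. Let $y$ be the (commuting) image of $(Y_k)$ in the ultraproduct $\prod_\omega\mathcal B(\cH_k)$, and suppose that $r(q(y))\le\max_K|q|$ for all polynomials $q$. Then
\begin{enumerate}
\item[(a)] there are $A_k'\sim A$ with $d_u(A_k'\oplus N_K,T\oplus N_K)\to0$; and
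\item[(b)] $A\ii\dg T\ii\oplus N_\Sigma$ for some compact, possibly empty, set $\Sigma\subseteq K$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the $\cH_k$ are non-zero. Apply Proposition~\ref{prop:almost} to $y$. Lift the $m$-th invertible element so obtained to a sequence $(g_{m,k})_k$ which is bounded together with its inverses.

For each $m$, choose $k$ from a suitable member of $\omega$, and put $W_m=g_{m,k}Y_kg_{m,k}^{-1}$. We can arrange the following, each up to an error $1/m$:
\begin{itemize}
\item the conjugate of $A_k$ by $I\oplus g_{m,k}$ equals $T\oplus W_m$;
\item the entries of $W_m$ are normal and commute; and
\item $\|q(W_m)\|\le\|q(y)\|$ for the coordinate functions and for the first $m$ polynomials in an enumeration of $\mathbb Q(i)[z]$ (evaluated with a fixed order of the variables).
\end{itemize}
The image $w$ of $(W_m)$ in the corresponding ultraproduct is a normal tuple. Its spectrum $\Sigma$ satisfies $\max_\Sigma|q|=r(q(w))\le r(q(y))\le\max_K|q|$ for all $q$. Hence $\Sigma\subseteq K$.

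By the Choi--Effros theorem~\cite{CE}, the homomorphism $f\mapsto f(w)$ on $C(\Sigma)$ lifts to a sequence of unital completely positive maps. These are asymptotically multiplicative along $\omega$. Their Stinespring dilations therefore give normal tuples $G_m$ with spectra in $\Sigma$, and lists $W_m'$, such that $\lim_\omega\|G_m-W_m\oplus W_m'\|=0$. By Lemma~\ref{lem:swindle},
\begin{equation}\label{eq:absorbed}
\lim\nolimits_\omega d_u(W_m\oplus N_\Sigma,N_\Sigma)=0 .
\end{equation}
Adding $N_K$ proves (a).

If $\lambda\in\Sigma$, there are unit vectors $v_m$ such that the entries of $W_m-\lambda$ and their adjoints, applied to $v_m$, tend to $0$ along $\omega$. So $W_m$ is asymptotically the direct sum of $\lambda$ and another list, and $\lim_\omega d_u(W_m\ii,W_m\ii\oplus\lambda I)=0$. Letting $\lambda$ run through arbitrarily fine finite nets of $\Sigma$, we get $\lim_\omega d_u(W_m\ii,W_m\ii\oplus N_\Sigma)=0$. Together with the ampliation of \eqref{eq:absorbed}, this proves (b).
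\end{proof}

Taking $Y_k=A$, and the zero module for $T$, gives the following.

\begin{cor}\label{cor:convex}
If $K$ is compact and polynomially convex and $\sigma(A)\subseteq K$, then there are $A_k\sim A$ with $d_u(A_k\oplus N_K,N_K)\to0$. In particular, $A\oplus N_K\dg N_K$.
\end{cor}

The next proof begins with the Bergman space form of Rota's model; compare \cite{CH,Cu}.

\begin{prop}\label{prop:rota}
Let $K\subseteq\intr K'$, where $K$ is compact and $K'$ is compact and polynomially convex. Let $A,B$ be non-zero modules with spectra in $K$ such that $f(A)=0$ implies $f(B)=0$ for $f\in\cO(K)$. Then $A\ii\dg B\ii\oplus N_\Sigma$ for some compact $\Sigma\subseteq K'$.
\end{prop}

\begin{proof}
Let $\cR$ be the quotient of the Bergman space of $\intr K'$ by the submodule $\{f:f(A)=0\}$. Identify $\cR$ with the orthogonal complement of that submodule, and let $(e_m)$ be an orthonormal basis of it. By (T2) and interior estimates, $\|f(B)\|\le C\|f\|_{L^2(\Omega)}$ for some open $\Omega\Subset\intr K'$. The Bergman kernel is bounded on the diagonal over $\Omega$, so
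\begin{equation}\label{eq:HS}
\sum_m\|e_m(B)\|^2<\infty .
\end{equation}

Let $\cH_B$ be the space of $B$. By \eqref{eq:HS} and the hypothesis, $\theta(f\otimes h)=f(B)h$ defines a module map $\theta:\cR\otimes\cH_B\to\cH_B$, where the variables act on the first tensor factor. It is onto, as one sees by taking $f=1$. Thus $\cM=\ran\theta^*$ is a closed co-invariant subspace, and the compression $B_0$ to $\cM$ is similar to $B$.

Let $\cH$ be the space of $A\ii$, and let $(h_j)$ be an orthonormal basis for the space of $A$. Then $\Psi f=(2^{-j}f(A)h_j)_j$ defines an injective module map $\Psi:\cR\to\cH$. Let $X$ be the tuple on $(\cR\oplus\cH)\otimes\cH_B$, and let $A_k$ be its compression to the co-invariant subspace
\[
\cN_k=(\operatorname{graph}k\Psi)^\perp\otimes\cH_B .
\]
The map $(f,h)\mapsto h-k\Psi f$ shows that $A_k\sim A\ii$.

The projection of $(f,0)$ onto the graph of $k\Psi$ has squared norm $\langle(1+k^2\Psi^*\Psi)^{-1}f,f\rangle$. This tends to $0$ because $\Psi$ is injective. By \eqref{eq:HS}, the series $\theta^*h=\sum_me_m\otimes e_m(B)^*h$ converges uniformly for $\|h\|\le1$. Hence the projections onto $\cN_k^\perp$ tend to $0$ \emph{in norm} on $\cM$.

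Consequently there are isometries $V_k:\cM\to\cN_k$, for large $k$, which converge in norm to the inclusion of $\cM$. They satisfy $\|A_k^*V_k-V_kB_0^*\|\to0$. Relative to $V_k\cM$ and its complement in $\cN_k$,
\[
A_k\simeq\begin{bmatrix}B_0+o(1)&o(1)\\O(1)&Y_k\end{bmatrix}.
\]
Conjugating by $I\oplus t_kI$, with $t_k\to0$ slowly, makes both off-diagonal corners tend to $0$. The image $y$ of $(Y_k)$ satisfies $\|q(y)\|\le\lim_\omega\|q(A_k)\|\le\|q(X)\|$ for all polynomials $q$. So $r(q(y))\le r(q(X))\le\max_{K'}|q|$, and Lemma~\ref{lem:remainder}(b) applies.
\end{proof}

If $A$ acts on an infinite-dimensional space, we put $A_e=\rho(\pi(A))$, where $\rho$ is a faithful unital representation of infinite multiplicity. By (V), $A\simeq_aA\oplus A_e$, and so $\sigma(A_e)\subseteq\sigma(A)$.

\begin{thm}\label{thm:convex}
Let $K\neq\varnothing$ be compact and polynomially convex, and let $A,T$ be tuples with $\sigma(T)\subseteq K$. The following are equivalent.
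\begin{enumerate}
\item[(a)] $A\dg T\ii\oplus N_K$.
\item[(b)] $\sigma(A)\subseteq K$, and $f(T\oplus N_K)=0$ for every $f\in\cO(K)$ for which $f(A)$ is compact.
\end{enumerate}
When they hold, we also have $A\dg T\oplus N_K$.
\end{thm}

\begin{proof}
That (a) implies (b) follows from Lemma~\ref{lem:nec}, since a compact operator of infinite multiplicity is zero.

Assume (b). Taking $f=1$ shows that $A$ acts on an infinite-dimensional space. By the Oka--Weil theorem, $f(A_e)=\rho(\pi(f(A)))$ for $f\in\cO(K)$. So Proposition~\ref{prop:rota} applies to $A_e$ and $B=T\oplus N_K$, and gives $A_e\dg T\ii\oplus N_{K\cup\Sigma}$ with $\Sigma\subseteq K'$. Since $K$ has arbitrarily small polynomially convex neighbourhoods $K'$, we obtain $A_e\dg T\ii\oplus N_K$. Hence $A\dg A\oplus T\ii\oplus N_K$. By Corollary~\ref{cor:convex}, we may now remove the summand $A$ and, if we wish, all copies of $T$ but one.
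\end{proof}

In particular, if $D\subseteq\C$ is a closed disc, then
\begin{equation}\label{eq:disc}
F\oplus N_D\as N_D\qquad\text{for every single operator $F$ with }\sigma(F)\subseteq D .
\end{equation}

\begin{thm}\label{thm:normal}
For every tuple $A$ there is a normal tuple $G$ such that $A\dg G$ and $\sigma(G)$ lies in the polynomial hull of $\sigma(A)$.
\end{thm}

\begin{proof}
In finite dimensions, this follows from simultaneous triangularisation and Lemma~\ref{lem:ext}. Otherwise, let $K$ be the polynomial hull of $\sigma(A_e)$. If $f\in\cO(K)$ and $f(A_e)$ is compact, then $f(A_e)=0$. So $f$ vanishes on $\sigma(A_e)$, and hence on $K$ by the Oka--Weil theorem. Theorem~\ref{thm:convex} gives $A_e\dg N_K$, so that $A\dg A\oplus N_K$.

Given $\eps>0$, choose finitely many polynomials $q_j$ with $|q_j|<1$ on $K$ such that $K'=\{z:|q_j(z)|\le1\text{ for all }j\}$ lies within $\eps$ of $K$. Each $q_j(A)$ has essential spectral radius less than $1$, so its Riesz idempotent for $\{|\zeta|>1\}$ has finite rank. Thus $A\sim A^0\oplus A^1$, where $A^0$ is finite-dimensional with spectrum outside $K'$, and $\sigma(A^1)\subseteq K'$.

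It follows that $\sigma(A)\setminus K$ consists of isolated joint eigenvalues of finite algebraic multiplicity. Let $D$ be the diagonal tuple which lists them with multiplicity, and let $D^0$ be its part outside $K'$. Then $A^0\dg D^0$ and $d_u(D^0\oplus N_K,D\oplus N_K)\le\eps$. Corollary~\ref{cor:convex} gives $W\sim A^1$ with $d_u(W\oplus N_{K'},N_{K'})<\eps$, whence $d_u(W\oplus N_K,N_K)<3\eps$. So $A\dg D^0\oplus W\oplus N_K$, and this tuple is at $d_u$-distance less than $4\eps$ from $G:=D\oplus N_K$. Since $G$ does not depend on $\eps$, we have $A\dg G$.
\end{proof}

%=====================================================
\section{Localisation}
%=====================================================

\subsection{}\label{sec:complexes}
Let $U\subseteq\C^n$ be open. Call a module \textbf{$U$-elementary} if it is zero, or if its spectrum lies in a compact product $D\times B\subseteq U$, where $D\subseteq\C$ is a closed disc and $B\subseteq\C^{n-1}$. In this section we relate an arbitrary module with spectrum in $U$ to elementary ones (Propositions~\ref{prop:monad} and~\ref{prop:open}). We localise by means of Koszul complexes, in the spirit of \cite{Ta2,EP}, but using only Hilbert spaces.

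All complexes have finite length, and their differentials raise degree. Two complexes are \emph{quasi-isomorphic} if they are joined by a chain of maps inducing bijections on cohomology. For a chain map $f:C\to C'$, the \emph{fibre} $\fib f$ has terms $C^i\oplus C'^{\,i-1}$ and differential $(x,y)\mapsto(dx,fx-dy)$. It fits into an exact sequence $0\to C'[-1]\to\fib f\to C\to0$. If $f$ is onto, then $\fib f$ is quasi-isomorphic to $\ker f$.

We say that $C$ \textbf{lives in} a set $J$ of degrees if the Laplacian $\square^i=d^*d+dd^*$ on $C^i$ is invertible for all $i\notin J$.

\begin{lem}\label{lem:complex}\
\begin{enumerate}
\item[(a)] Living in $J$ is preserved by quasi-isomorphism and by extensions.
\item[(b)] If a complex $C$ of modules lives in degree $0$, then $H^0(C)$ is a module. On such complexes, $H^0$ takes quasi-isomorphisms to similarities, and short exact sequences to short exact sequences.
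\item[(c)] Let $C$ live in degree $0$. Let $C_k$ be complexes of modules on the same spaces, whose differentials and tuples converge to those of $C$. Then $C_k$ eventually lives in degree $0$, and $d_u(H^0(C_k),H^0(C))\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operator $\square^i$ is invertible exactly when $C^i=\ran d\oplus\ran d^*$. This says that both $C$ and its adjoint complex are exact in degree $i$, and it forces the two adjacent differentials to have closed range. The adjoint of an exact complex is exact. Hence adjoints preserve short exact sequences and, on considering fibres, quasi-isomorphisms. Now (a) and (b) follow from the long exact sequences in cohomology.

For (c), note that $H^0(C)$ is the compression of $C^0$ to the range of the projection $I-d(\square^{-1})^{-1}d^*-d^*(\square^1)^{-1}d$. This projection depends continuously on $d$.
\end{proof}

\subsection{Notation}
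For a closed square $c\subseteq\C$, let $E^2(c)$ be its Smirnov space, the closure of the polynomials in $L^2(\partial c)$. Each of its members is the Cauchy integral of its boundary values. A function in the Hardy space $H^2$ of a half-plane restricts boundedly to $E^2(c)$ for every square $c$ in the closed half-plane; see \cite[Chapters 9--11]{Du}.

Let $R$ be the square with vertices $\pm1\pm i$. Let $A^2_k$ be the Bergman space of the unit disc with weight $(1-|z|^2)^k$. A \textbf{model space} is one of $H^2$, $A^2_k$ or $E^2(R)$, with any equivalent Hilbert norm. Function spaces are regarded as modules under multiplication by $z$.

\begin{lem}\label{lem:model}
Let $\cF$ be a model space and let $C\in\mathcal B(\cH)$ have $r(C)<1$. Then
\[
0\longrightarrow\cF\otimes\cH\xrightarrow{\ z-C\ }\cF\otimes\cH\xrightarrow{\ \mathrm{ev}\ }\cH\longrightarrow0
\]
is exact, where $\mathrm{ev}(f\otimes h)=f(C)h$.
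\end{lem}

\begin{proof}
Regard $\cF\otimes\cH$ as a space of $\cH$-valued functions, and integrate over a circle of radius between $r(C)$ and $1$. Then $\mathrm{ev}(f)=\frac1{2\pi i}\oint(\zeta-C)^{-1}f(\zeta)\,d\zeta$, so $\mathrm{ev}$ is bounded and onto, and it annihilates the range of $z-C$. The holomorphic function
\[
g(z)=\frac1{2\pi i}\oint(\zeta-C)^{-1}\frac{f(\zeta)-f(z)}{\zeta-z}\,d\zeta
\]
satisfies $(z-C)g=f-\mathrm{ev}(f)$. Since $(z-C)^{-1}$ exists and is bounded near the boundary of the domain, $g\in\cF\otimes\cH$, and $z-C$ is injective.
\end{proof}

\begin{lem}\label{lem:grid}
Divide $R$ into congruent closed squares $c$, and let $e$ run over the edges shared by two of them. Then
\[
0\longrightarrow E^2(R)\longrightarrow\bigoplus_cE^2(c)\longrightarrow\bigoplus_eL^2(e)\longrightarrow0
\]
is exact. Here the first map is restriction, and the second takes the jump across each edge.
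\end{lem}

\begin{proof}
Let $g$ be an $L^2$ function on any edge of the grid. Its Cauchy integral lies in $H^2$ of both half-planes bounded by the line through that edge, and hence in each $E^2(c)$. Its jump is $\pm g$ on that edge, and zero almost everywhere on the other edges. So the second map is onto.

If $(f_c)$ has no jumps, add Cauchy's formulas for all the squares. The interior edges cancel, so the $f_c$ are the restrictions of a single Cauchy integral of an $L^2$ function on $\partial R$. Such integrals are exactly the members of $E^2(R)$.
\end{proof}

\subsection{Notation}\label{not:P}
For the rest of this section, fix a tuple $T=(T_1,T')$ on $\cH\neq0$ with $\sigma(T)\subseteq U$. After scaling, we may assume that $\|T\|<1/4$. Choose $0<\delta<1/4$ so that the closed $2\delta$-neighbourhood of $\sigma(T)$ lies in $U$, and take a grid whose squares have diameter at most $\delta$.

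For modules $F$ and $Y$ in disjoint sets of variables, write $F\boxtimes Y=(F\otimes I,I\otimes Y)$. By (T1), its spectrum lies in $\sigma(F)\times\sigma(Y)$. When $n=1$, the modules in the last $n-1$ variables below are simply Hilbert spaces, and $\C^0$ is a point.

Let $\Gamma$ be the $(n-1)$-fold $\boxtimes$-power of the complex $\bigoplus_cE^2(c)\to\bigoplus_eL^2(e)$, placed in degrees $0$ and $1$. By Lemma~\ref{lem:grid}, the map $E^2(R)^{\boxtimes(n-1)}\to\Gamma$ is a quasi-isomorphism. We have $\Gamma=\bigoplus_b\Gamma_b$, where $b$ runs over the \emph{cells}, that is, the products of $n-1$ squares and edges. Moreover $\sigma(\Gamma_b)\subseteq b$, and the differential maps $\Gamma_b$ into the summands belonging to proper faces of $b$.

Let $D\subseteq\C$ be compact with diameter at most $\delta$. The $\Gamma_b$ for which $D\times b$ misses $\sigma(T)$ form a subcomplex. Let $\Gamma^D$ be the quotient complex, and let $B_D$ be the union of the remaining cells. If $D'\subseteq D$, then $\Gamma^{D'}$ is a quotient of $\Gamma^D$. Enlarging $D$ to a disc of radius $\delta$ about one of its points, we see that
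\begin{equation}\label{eq:elementary}
\text{every module with spectrum in $D\times B_D$ is $U$-elementary.}
\end{equation}

For a module $Y$ in $n$ variables, let $\Kos(Y)$ be the Koszul complex of the operators $Y_i\otimes I-I\otimes T_i$, placed in degrees $-n,\dots,0$. We give it the module structure $Y\otimes I$. For a complex $Y$ we take the total complex. This construction preserves short exact sequences and quasi-isomorphisms. By (T1), $\Kos(Y)$ is exact when $Y$ is a module with $\sigma(Y)\cap\sigma(T)=\varnothing$. Finally, for a single operator $F$, put
\[
P(F)=\Kos(F\boxtimes\Gamma),\qquad P_D(F)=\Kos(F\boxtimes\Gamma^D).
\]

\begin{lem}\label{lem:P}\
\begin{enumerate}
\item[(a)] $P(F)$ lives in degrees $\{-1,0\}$. It is exact if $\sigma(F)\cap\sigma(T_1)=\varnothing$. If $F$ is multiplication by $z$ on a model space, then $P(F)$ is quasi-isomorphic to $T$, placed in degree $0$.
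\item[(b)] If $\sigma(F)\subseteq D$, then $P(F)\to P_D(F)$ is a quasi-isomorphism, and
\[
X_D(F):=P_D(F)^{-1}/\ran d,\qquad Y_D(F):=\ker d\subseteq P_D(F)^0
\]
are $U$-elementary modules.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Replace $\Gamma$ by $E^2(R)^{\boxtimes(n-1)}$, and apply Lemma~\ref{lem:model} to $T_n,\dots,T_2$ in turn. At each step, one of the Koszul operators is injective with closed range, and we may pass to the Koszul complex of the others on its cokernel. This shows that $P(F)$ is quasi-isomorphic to the complex
\[
F\boxtimes T'\xrightarrow{\ F\otimes I-I\otimes T_1\ }F\boxtimes T'
\]
in degrees $-1$ and $0$. The first two assertions follow. One more application of Lemma~\ref{lem:model} gives the third.

(b) The map is onto. Its kernel has a finite filtration whose quotients are shifts of the complexes $\Kos(F\boxtimes\Gamma_b)$ with $(D\times b)\cap\sigma(T)=\varnothing$, and these are exact. So the map is a quasi-isomorphism, and $C=P_D(F)$ lives in degrees $\{-1,0\}$. We therefore have finite exact sequences of modules
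\[
0\to\dots\to C^{-2}\to C^{-1}\to X_D(F)\to0,\qquad 0\to Y_D(F)\to C^0\to C^1\to\dots\to0 .
\]
Each $C^i$ has spectrum in $D\times B_D$. By (T1), so do $X_D(F)$ and $Y_D(F)$. Now use \eqref{eq:elementary}.
\end{proof}

\begin{prop}\label{prop:monad}
There are finite direct sums $V,W$ of $U$-elementary modules such that $V\dg T\oplus W$.
\end{prop}

\begin{proof}
The jump maps, together with the quotient maps $\Gamma^c\to\Gamma^e$ for $e\subseteq c$, give a commutative square
\[
\begin{array}{ccc}
\bigoplus_cP(E^2(c))&\longrightarrow&\bigoplus_eP(L^2(e))\\[2pt]
\downarrow&&\downarrow\\[2pt]
\bigoplus_cP_c(E^2(c))&\longrightarrow&\bigoplus_eP_e(L^2(e)).
\end{array}
\]
The vertical maps are quasi-isomorphisms. The top map is onto, with kernel $P(E^2(R))$. So the fibre of the bottom map is quasi-isomorphic to $T$.

For each summand $C=P_D(F)$ of the bottom row there are natural quasi-isomorphisms
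\[
C\longleftarrow\bigl(\dots\to C^{-1}\to Y_D(F)\bigr)\longrightarrow\bigl(X_D(F)\to Y_D(F)\bigr).
\]
Hence $T$ is quasi-isomorphic to a complex
\[
X^0\longrightarrow Y^0\oplus X^1\longrightarrow Y^1
\]
in degrees $-1,0,1$. Here $X^0=\bigoplus_cX_c(E^2(c))$ and $X^1=\bigoplus_eX_e(L^2(e))$, and $Y^0,Y^1$ are defined likewise. By Lemma~\ref{lem:complex}, $V=Y^0\oplus X^1$ has a chain of closed submodules whose successive quotients are similar to $X^0$, $T$ and $Y^1$. Apply Lemma~\ref{lem:ext}, and take $W=X^0\oplus Y^1$.
\end{proof}

For the opposite direction we need a model space which almost reduces a normal extension with finite spectrum near the origin.

\begin{lem}\label{lem:measure}
Let $\eta>0$ and let $\Theta\subseteq\C$ be finite. There is a normal contraction
\[
G=\begin{bmatrix}F&X\\0&F'\end{bmatrix}\quad\text{on }\cF\oplus\cF^\perp
\]
such that $F$ is multiplication by $z$ on a model space $\cF$, $\|X\|<\eta$, and $\sigma(G)\cap\{|z|\le1/2\}$ is finite and disjoint from $\Theta$.
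\end{lem}

\begin{proof}
Multiplication by $z$ on $A_k^2$ is a weighted shift with squared weights $(m+1)/(m+k+2)$, $m\ge0$. Its self-commutator has norm $1/(k+2)$. Choose $k$ so that this is less than $\eta^2$.

On $\{|z|\le3/4\}$, replace the measure $(1-|z|^2)^k\,dA$ by a Riemann sum whose atoms avoid $\Theta$, and call the resulting measure on the disc $\nu$. The unit ball of $A^2_k$ is bounded and equicontinuous on $\{|z|\le3/4\}$. So the ratio of the $L^2(\nu)$-norm to the original norm can be made uniformly as close to $1$ as we wish on $A^2_k$.

Let $G$ be multiplication by $z$ on $L^2(\nu)$, and let $\cF$ be $A^2_k$ with the new norm. For a fine enough Riemann sum, $\|[F^*,F]\|<\eta^2$. Since $G$ is normal, $XX^*=[F^*,F]$.
\end{proof}

Call a class of modules \emph{open} if it contains all tuples sufficiently close to any one of its members.

\begin{prop}\label{prop:open}
Let $\cC$ be an open class of modules which is closed under similarity, finite direct sums and direct summands. If $\cC$ contains all $U$-elementary modules, then $T\in\cC$.
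\end{prop}

\begin{proof}
By openness and Lemma~\ref{lem:ext}, $\cC$ is also closed under extensions.

Cover $\sigma(T_1)$ by the interiors of finitely many closed discs $D_j$ of diameter $\delta$ centred in $\sigma(T_1)$. These lie in $\{|z|\le1/2\}$. Let $\chi_j(\mu)=\operatorname{dist}(\mu,\C\setminus D_j)$, and let $r_j:\C\to D_j$ be the nearest-point map. Then $r_j(\mu)\chi_j(\mu)=\mu\chi_j(\mu)$.

A \emph{pair} $(\cF,G)$ consists of a normal contraction $G$ and a closed invariant subspace $\cF$. Put $F=G|_\cF$. Let $Q_j(G)$ be the quotient complex of $P_{D_j}(r_j(G))$ obtained by deleting the terms of degree $\ge0$. It lives in degree $-1$, and its cohomology is the elementary module $X_{D_j}(r_j(G))$. The operator $\chi_j(G)|_\cF$ intertwines $F$ and $r_j(G)$, so it induces a chain map $P(F)\to P(r_j(G))\to Q_j(G)$. Define
\[
\cW(\cF,G)=\fib\Bigl(P(F)\longrightarrow\bigoplus_jQ_j(G)\Bigr).
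\]

Call the pair \emph{good} if $\cW(\cF,G)$ lives in degree $0$ and its cohomology belongs to $\cC$. A direct sum of two pairs is good if and only if both are, and every pair $(0,G)$ is good. For a fixed subspace $\cF$ of a fixed space, the complex $\cW(\cF,G)$ acts on fixed spaces and depends continuously on $G$. So goodness is an open condition on $G$, by Lemma~\ref{lem:complex}(c).

\smallskip
\emph{Step 1: the pairs $(\ell^2,\mu I)$ with $|\mu|\le1$ are good.}
Suppose first that all $\chi_j(\mu)$ vanish. Then $\mu\notin\sigma(T_1)$, so $P(\mu I)$ is exact. Thus $\cW$ is quasi-isomorphic to $\bigoplus_jQ_j(\mu I)[-1]$, and the pair is good.

Suppose instead that $\chi_j(\mu)\ne0$ for some $j$. Then $\cW$ has the subcomplex $\bigoplus_{i\ne j}Q_i(\mu I)[-1]$, with quotient $\fib(P(\mu I)\to Q_j(\mu I))$. The last map factors as $\chi_j(\mu)$ times the quasi-isomorphism $P(\mu I)\to P_{D_j}(\mu I)$, followed by the quotient map onto $Q_j(\mu I)$. Its fibre is therefore quasi-isomorphic to the part of $P_{D_j}(\mu I)$ in degrees $\ge0$. That complex lives in degree $0$ and has cohomology $Y_{D_j}(\mu I)$. By Lemma~\ref{lem:complex}, $\cW$ lives in degree $0$, and its cohomology is an iterated extension of elementary modules.

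\smallskip
\emph{Step 2: the pairs in Lemma~\ref{lem:measure} are good when $\eta$ is small.}
Let $N=N_{\overline{\mathbb D}}$ act on $\ell^2$, where $\overline{\mathbb D}$ is the closed unit disc. By Step~1, openness and compactness, $(\ell^2,N)$ is a finite direct sum of good pairs. Hence $(\ell^2\oplus0,N\oplus N)$ is good. Fix $\eta>0$ such that each pair $(\ell^2\oplus0,G')$ with $\|G'-N\oplus N\|<4\eta$ is good.

Let $(\cF,G)$ be given by Lemma~\ref{lem:measure} for this $\eta$ and any $\Theta$. By Lemma~\ref{lem:swindle}, both $F\oplus N$ and $F'\oplus N$ are at $d_u$-distance at most $2\eta$ from $N$. So $(\cF,G)\oplus(\ell^2,N)\oplus(0,N)$ is unitarily equivalent to a pair $(\ell^2\oplus0,G')$ as above. Its summand $(\cF,G)$ is therefore good.

\smallskip
\emph{Step 3: conclusion.}
For such a pair, let $p$ be the monic polynomial with simple zeros at the points of $\sigma(G)\cap\{|z|\le1/2\}$. Then $\chi_j(G)p(G)=0$ for all $j$. Hence $x\mapsto(p(F)x,0)$ is a chain map $P(F)\to\cW(\cF,G)$. Its composition with the projection onto $P(F)$ is multiplication by $p(z_1)$. Since $H^0(P(F))\sim T$, the module map $p(T_1):T\to T$ factors through $Z=H^0(\cW(\cF,G))\in\cC$.

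Repeat the construction with $\Theta$ equal to the zero set of $p$. We obtain a polynomial $\tilde p$, coprime to $p$, such that $\tilde p(T_1)$ factors through some $\tilde Z\in\cC$. There are polynomials $u,v$ with $up+v\tilde p=1$, so the identity map of $T$ factors through $Z\oplus\tilde Z$. Thus $Z\oplus\tilde Z\sim T\oplus Z'$ for some module $Z'$, and $T\in\cC$.
\end{proof}

%=====================================================
\section{Arbitrary spectra}
%=====================================================

\subsection{}
We now combine the two preceding sections by induction on the number of variables. Given a compact set $L\subseteq\C^n$, write $X\succeq Y$ if $X\oplus N_L\dg Y\oplus N_L$. This relation is transitive and respects direct sums. Call $X$ \textbf{$L$-negligible} if $X\oplus N_L\as N_L$, that is, if $X\succeq0\succeq X$, where $0$ is the zero module. Negligible summands may be added to or removed from either side of $\succeq$.

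\begin{thm}\label{thm:absorb}
If $T$ is a tuple and $L\subseteq\C^n$ is a compact set with $\sigma(T)\subseteq\intr L$, then $T\oplus N_L\as N_L$.
\end{thm}

\begin{proof}
If $n\ge2$, assume the theorem for $n-1$ variables.

\smallskip
\emph{Step 1: for every compact $L$, each $(\intr L)$-elementary module $X=(X_1,X')$ is $L$-negligible.}
After enlarging the product slightly, we have $\sigma(X_1)\subseteq\intr D$, $\sigma(X')\subseteq\intr B$ and $D\times B\subseteq L$. We may assume that $D$ is the closed unit disc. For a single operator $F$, write $[F]=F\boxtimes X'$.

The inductive hypothesis gives $[N_D]\oplus(N_D\boxtimes N_B)\as N_D\boxtimes N_B$. The right side is normal with spectrum in $L$, so $[N_D]$ is negligible by (N). (When $n=1$, $[N_D]$ is itself normal with spectrum in $L$.) By \eqref{eq:disc}, $[F]$ is negligible whenever $\sigma(F)\subseteq D$.

In particular $[H^2]$, $[L^2]$ and $[L^2/H^2]$ are negligible, where $L^2$ refers to the unit circle. By Lemma~\ref{lem:model}, there are exact sequences
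\begin{gather*}
0\longrightarrow[H^2]\xrightarrow{\ z-X_1\ }[H^2]\xrightarrow{\ \mathrm{ev}\ }X\longrightarrow0,\\
0\longrightarrow[H^2]\xrightarrow{\ f\mapsto(f,\,\mathrm{ev}f)\ }[L^2]\oplus X\longrightarrow[L^2]\big/(z-X_1)[H^2]\longrightarrow0 .
\end{gather*}
The last quotient is similar to $[L^2/H^2]$, because $z-X_1$ is an automorphism of $[L^2]$. By Lemma~\ref{lem:ext}, the first sequence gives $0\succeq X$, and the second gives $X\succeq0$.

\smallskip
\emph{Step 2: $0\succeq X$ for every module $X$ with $\sigma(X)\subseteq\intr L$.}
This follows from Step~1 and Proposition~\ref{prop:monad}.

\smallskip
\emph{Step 3: $T\succeq0$.}
Choose a compact $L_0\subseteq\intr L$ with $\sigma(T)\subseteq\intr L_0$. Let $\eps>0$ be so small that every tuple within $\eps$ of $N_{L_0}$ has spectrum in $\intr L$. Let $\cC$ be the class of modules $X$ for which there are modules $Y,Z$ with
\[
X\oplus Y\sim Z,\qquad\|Z-N_{L_0}\|<\eps .
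\]
This class is open, and it is closed under similarity, finite direct sums and direct summands. By Step~1, applied to $L_0$, it contains the $(\intr L_0)$-elementary modules. So $T\in\cC$ by Proposition~\ref{prop:open}.

Write $T\oplus Y\sim Z$ as above. Then $\sigma(Y)\subseteq\intr L$, and Step~2 gives
\[
T\oplus N_L\dg T\oplus Y\oplus N_L\sim Z\oplus N_L .
\]
By (N), $d_u(Z\oplus N_L,N_L)<\eps$. Since $\eps$ is arbitrarily small, $T\oplus N_L\dg N_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Necessity is contained in Lemma~\ref{lem:nec}. For sufficiency, put $\Lambda=\sigma_{\ell e}(A)$.

For $\lambda\in\Lambda$, a weak$^*$ limit of vector states gives a state on $C^*(1,\pi(A))$ which vanishes on $\sum_i\pi(A_i-\lambda_i)^*\pi(A_i-\lambda_i)$. The cyclic vector of its GNS representation is a joint eigenvector for $\lambda$. Take the direct sum of these representations over the eigenvalues of $N_\Lambda$. By (V), we obtain a module $A'$ which has $N_\Lambda$ as a submodule and satisfies $A\simeq_aA\oplus A'$. By Lemma~\ref{lem:ext} and (T1),
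\[
A\dg Y\oplus N_\Lambda\qquad\text{for some $Y$ with }\sigma(Y)\subseteq\sigma(A).
\]

Next, let $C$ be any compact set, and let $\Delta$ be a closed polydisc whose interior contains a point at which $C$ is thick. If $f\in\cO(\Delta)$ and $f(N_{C\cap\Delta})$ is compact, then $f$ vanishes on $C\cap\Delta$, and hence $f=0$. Theorem~\ref{thm:convex} gives $N_{C\cap\Delta}\dg N_\Delta$. Therefore, by (N),
\begin{equation}\label{eq:spread}
N_C\dg N_{C\cup\Delta}.
\end{equation}

Let $L$ be a finite union of closed polydiscs of radius $\eps$, centred in $K$, whose interiors cover $K$. Each component of the union of these interiors contains a component of $K$. It thus meets $\sigma(A)$ in a non-empty clopen set, and so contains a point at which $\Lambda$ is thick. A set is also thick at each of its interior points. We may therefore add the polydiscs to $\Lambda$ one at a time, using \eqref{eq:spread}, to obtain $N_\Lambda\dg N_L$. Two applications of Theorem~\ref{thm:absorb} now give
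\[
A\dg Y\oplus N_L\dg N_L\dg T\oplus N_L .
\]
Since $d_u(N_L,N_K)\le\eps$ and $\eps$ is arbitrary, $A\dg T\oplus N_K$. \qed

\begin{cor}
Let $A$ be a thick tuple and $G$ a normal tuple. Then $A\dg G$ if and only if $\sigma(A)\subseteq\sigma(G)$ and every component of $\sigma(G)$ meets $\sigma(A)$. In particular, the Taylor spectrum of $A$ is the smallest spectrum of a normal tuple in its closed similarity orbit.
\end{cor}

\begin{proof}
The set $\sigma(A)$ has no isolated points. Under the stated conditions neither has $\sigma(G)$, so $G\simeq_aN_{\sigma(G)}$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:nec}.
\end{proof}

For an arbitrary tuple, the Taylor spectrum is recovered from closed orbits as follows.

\begin{cor}
Let $T$ be any tuple, and let $L$ be the closure of a non-empty bounded open set. Then $T\oplus N_L\as N_L$ if and only if $\sigma(T)\subseteq L$.
\end{cor}

\begin{proof}
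If $\sigma(T)\subseteq L$, then both $N_L$ and $T\oplus N_L$ are thick, and Theorem~\ref{thm:main} applies to each. The converse follows from Lemma~\ref{lem:nec}.
\end{proof}

%=====================================================
\section{Diagonalisable tuples, nilpotents and commutators of idempotents}\label{sec:appl}
%=====================================================

\subsection{}
We return to the classes mentioned at the start of the paper. Say that a tuple $B$ is \textbf{saturated} if $B\simeq_aB\oplus N_{\sigma(B)}$. For any tuple $T$ and any compact $K\supseteq\sigma(T)$, the tuple $T\oplus N_K$ is saturated. By (V), so is every essentially normal tuple whose spectrum equals its essential spectrum.

For such tuples, the next theorem gives several-variable forms of the results of \cite{Vo1}, \cite{AFV} and \cite{MRZ1,MRZ2}, in that order. All of the approximants commute exactly.

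\begin{thm}
Let $B$ be a saturated tuple with spectrum $K\ne\varnothing$.
\begin{enumerate}
\item[(a)] $B$ is a limit of tuples which are similar to normal tuples with finite spectrum.
\item[(b)] $B$ is a limit of tuples of nilpotent operators if and only if $K$ is connected and contains $0$.
\item[(c)] $B$ is a limit of tuples $([E,F_1],\dots,[E,F_n])$, where $E,F_1,\dots,F_n$ are idempotents, if and only if every component of $K$ meets $-K$.
\end{enumerate}
\end{thm}

\begin{proof}
A tuple of nilpotents has spectrum $\{0\}$. A tuple as in (c) is conjugated to its negative by $2E-I$, so its spectrum is symmetric about the origin. Necessity in (b) and (c) therefore follows from Lemma~\ref{lem:nec}.

For sufficiency, let $L$ be the closed $\eps$-neighbourhood of $K$. Suppose that $C\subseteq L$ is the closure of its interior and meets every component of $L$. By Theorem~\ref{thm:main}, $N_C\dg B\oplus N_L$, and $d_u(B\oplus N_L,B)\le\eps$. The three classes are invariant under similarity. It thus suffices, for each $\eps>0$, to find such a set $C$ with $N_C$ in the closure of the class.

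(a) Take $C=L$.

(b) Let $C$ be the closed polydisc of radius $\eps$ about $0$. Let $J_k$ be the coordinate tuple on $\C[z]/(z_1,\dots,z_n)^k$, with the monomials orthonormal, and put $J=\bigoplus_kk^{-1}J_k\ii$. Then $J$ is a limit of tuples of nilpotents, and $\sigma(J)=\{0\}$. If $f(J)$ is compact, then all Taylor coefficients of $f$ at $0$ vanish. By Theorem~\ref{thm:convex}, $J\dg N_C$.

(c) Let $C$ be the closed $\eps$-neighbourhood of $K\cap(-K)$. Then $N_C\simeq_aN_C\oplus(-N_C)$. The latter is a direct sum of two-dimensional tuples with entries
\[
\begin{bmatrix}0&\lambda_i\\\lambda_i&0\end{bmatrix}
=\left[\begin{bmatrix}1&0\\0&0\end{bmatrix},\begin{bmatrix}t_i&\lambda_i\\-\lambda_i&1-t_i\end{bmatrix}\right],\qquad\lambda\in C .
\]
Choosing $t_i$ with $t_i^2-t_i=\lambda_i^2$ makes the last matrix idempotent, with a norm bound independent of $\lambda$.
\end{proof}

We close by showing that Fredholm spectrum brings in an obstruction which has no counterpart in one variable.

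\begin{eg}\label{eg:hartogs}
Let $n\ge2$. Let $M$ be the coordinate tuple on the Hardy space of the unit polydisc, and let $M_0$ be its restriction to the functions vanishing at $0$. With $\Delta=\{\|z\|\le1/4\}$, put
\[
A=M_0\oplus N_\Delta,\qquad B=M\oplus N_\Delta .
\]
These tuples are thick and have the same spectrum and essential spectrum. The Koszul complexes of $A-\lambda$ and $B-\lambda$ have isomorphic cohomology for each $\lambda\ne0$, and in particular at every Fredholm point. Lemma~\ref{lem:ext} and (N) give $B\dg A$. For $n=1$ we would even have $A\simeq B$.

Nevertheless, $A\not\dg B$. For every $\lambda$ with $\|\lambda\|=1/2$, the vector $1\oplus0$ and the ranges of the $B_i-\lambda_i$ together span the whole space algebraically. By compactness, the same holds for all tuples near $B$. If $A\dg B$, then some vector $f\oplus x$ with $f(0)=0$ has this property for $A$. Evaluation of the first coordinate at $\lambda$ is a non-zero functional which annihilates the ranges of the $A_i-\lambda_i$, so $f(\lambda)\ne0$ whenever $\|\lambda\|=1/2$. By Hartogs' theorem, $1/f$ extends holomorphically to $\{\|z\|\le1/2\}$. This contradicts $f(0)=0$.
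\end{eg}

\end{document}
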